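\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{On the sharp comparison of lengths\\ on semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every length $L$ on a simple group over a local field satisfies $L(h)\le NL(g)+C$ whenever $h$ is at most as far from the identity as $g$, and we find the best constant $N$ in every type. It follows that lengths are classified by concave functions.
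\end{abstract}

\section{Introduction}

Following Cornulier \cite{C}, a \textit{semigroup length} on a locally compact group $G$ is a function $L:G\to\R_+$ which is bounded on compact subsets and satisfies $L(gh)\le L(g)+L(h)$. It is a \textit{length} if in addition $L(g^{-1})=L(g)$. No continuity or measurability is assumed. The main theorem of \cite{C} says that on a simple group over a local field, a semigroup length is bounded or proper. Our purpose is to give the optimal inequality behind this alternative.

Let $\K$ be a local field, of any characteristic. By a \textit{simple group} we mean the group $G$ of $\K$-points of a connected, almost $\K$-simple algebraic group of $\K$-rank $r\ge 1$. It acts on its symmetric space or Bruhat--Tits building $X$. We fix a point $o\in X$ (a special vertex in the second case), denote its stabilizer by $K$, and set
$$|g|=d(o,go).$$
This is a proper length, quasi-isometric to the word length.

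\begin{defn}\label{defN}
The integer $N(G)$ is given as follows by the type of the relative root system of $G$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
type & $A_r$, $BC_1$ & $B_r,C_r,BC_r$ $(r\ge2)$, $D_r$ $(r\ge4)$ & $G_2,F_4$ & $E_6,E_7,E_8$\\ \hline
$N(G)$ & $r+1$ & $r$ & $2$ & $3$
\end{tabular}
\end{center}
\end{defn}

Here are our two main results.

\begin{thm}\label{main}
Let $G$ be a simple group over $\K$ and $N=N(G)$. There is a compact subset $\Omega\subset G$ such that, for all $g,h\in G$,
$$|h|\le|g|\quad\Longrightarrow\quad h\in(\Omega g\Omega)^N.$$
If $\K$ is Archimedean, one can take $\Omega=K$. In particular, every semigroup length $L$ on $G$ satisfies
\begin{equation}\label{ineq}
L(h)\le N\,L(g)+2N\sup\nolimits_\Omega L\qquad\text{whenever }|h|\le|g|.
\end{equation}
\end{thm}

\begin{thm}\label{sharp}
Let $G$ and $N$ be as above, and let $f:\R_+\to\R_+$ tend to infinity. There exist a proper length $L$ on $G$ and sequences $(g_k)$, $(h_k)$ in $G$ such that
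$$|h_k|\le f(|g_k|),\qquad L(g_k)\to\infty,\qquad L(h_k)\ge N\,L(g_k).$$
\end{thm}

So for no simple group can the factor $N$ in (\ref{ineq}) be replaced by a smaller real number. This remains so if we restrict to symmetric lengths, let the additive constant depend arbitrarily on $L$, and require $h$ to be much shorter than $g$.

Letting $g$ tend to infinity in (\ref{ineq}) gives $\sup L\le N\liminf_{g\to\infty}L(g)+2N\sup_\Omega L$, which contains \cite[Theorem 1.4]{C}. Unlike that theorem, (\ref{ineq}) also constrains proper lengths, and in fact classifies them. For non-negative functions on a set, write $F\preceq F'$ if $F\le aF'+b$ for some constants $a,b$, and say that $F,F'$ are \textit{equivalent} if $F\preceq F'\preceq F$.

\begin{cor}\label{concave}
Let $G$ be a simple group over $\K$ and $N=N(G)$.
\begin{itemize}
\item[(i)] For every semigroup length $L$ there are a non-decreasing subadditive function $\phi:\R_+\to\R_+$ and a constant $C$ such that
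$$L(g)\le\phi(|g|)\le N\,L(g)+C\qquad\text{for all }g\in G.$$
\item[(ii)] The map $\phi\mapsto\phi(|\cdot|)$ induces a bijection from the equivalence classes of concave functions $\R_+\to\R_+$ to the equivalence classes of semigroup lengths on $G$.
\end{itemize}
\end{cor}

For instance, for any locally bounded isometric action of $G$ on a metric space, the upper and lower growth functions of an orbit differ by at most a factor $N$ and an additive constant.

The bounded-or-proper alternative goes back to Shalom \cite{Sh}, for actions on Hilbert spaces. After \cite{C}, Bader and Gelander \cite{BG} proved that a continuous isometric action is proper or has a fixed point. Tessera and Valette \cite{TV} characterized the alternative within large classes of Lie and algebraic groups, and Ciobotaru established it for boundary 2-transitive groups of trees in the appendix to \cite{TV}. These results are qualitative, and we know of no earlier comparison of the form (\ref{ineq}).

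Our proof does not go through $\mathrm{SL}_2$. A theorem of Kapovich, Leeb and Millson \cite{KLM1,KLM2} reduces it, for all local fields at once, to a statement about compact Lie algebras: the sum of $N$ copies of the adjoint orbit of $\lambda$ contains the ball of radius $|\lambda|$ centered at $0$ (Proposition \ref{ball}). The question of when sums of orbits, or products of double cosets in real groups, have non-empty interior has been much studied \cite{GHS,HJSY,W,HH}; the obstructions in Lemma \ref{obstruction} are of the kind used there. The closest work is that of Tsanov \cite{Ts}, who gave a criterion for the sum of $n$ copies of an orbit to be convex, and worked it out for the fundamental weights of classical groups. In the classical types and in type $G_2$, Proposition \ref{ball} follows quickly from his criterion. In type $E_r$, convexity can require $r$ summands, because of the subdiagram $A_{r-1}$. Most of our work goes into showing that three summands already cover the ball.

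\begin{rem}
Boundedness on compact subsets cannot be dropped, by the examples in \cite[Remark 1.5]{C}.
\end{rem}

There is also a version for semisimple groups, which refines \cite[Proposition 1.6]{C}. Let $G$ be the group of $\K$-points of a connected semisimple $\K$-group, and let $G_1,\dots,G_m$ ($m\ge1$) be the groups of $\K$-points of its isotropic almost $\K$-simple factors. Then $X=X_1\times\dots\times X_m$, and we set $|g|_i=d(o_i,go_i)$.

\begin{prop}\label{semisimple}
Let $N=\max_iN(G_i)$. There is a compact subset $\Omega\subset G$ such that $h\in(\Omega g\Omega)^N$ whenever $|h|_i\le|g|_i$ for all $i$. Every semigroup length on $G$ is equivalent to $g\mapsto\sum_i\phi_i(|g|_i)$ for some concave functions $\phi_i:\R_+\to\R_+$.
\end{prop}

\section{Discussion on Cartan projections}\label{discussion}

In this section $G$ may be semisimple. Let $V$ be the Euclidean vector space on which the maximal flats of $X$ are modelled, $W$ the relative Weyl group, and $\Delta\subset V$ a closed Weyl chamber. We use the following standard facts; see \cite[Chap.~IX]{He}, \cite[Section 4.4]{BrT} and \cite[Sections 2, 3.3]{Ti}.

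\begin{enumerate}
\item The action of $G$ on $X$ is continuous, proper and cocompact. We fix $D\ge0$ such that every point of $X$ is within distance $D$ of the orbit $Go$. If $\K$ is Archimedean we take $D=0$; otherwise $X$ is a thick Euclidean building.

\item There is a $G$-invariant vector-valued distance $\sigma:X\times X\to\Delta$, of norm $d(x,y)$. The vector $\sigma(y,x)$ is $W$-conjugate to $-\sigma(x,y)$, and
$$|\sigma(x,y)-\sigma(x',y')|\le d(x,x')+d(y,y').$$
The \textit{Cartan projection} is $\mu(g)=\sigma(o,go)$, so that $|\mu(g)|=|g|$. Every vector of $\Delta$ is within distance $D$ of $\mu(G)$.

\item The centralizer $Z$ of a suitable maximal split torus acts by translations on a maximal flat through $o$, via a proper homomorphism $\tau:Z\to V$. With $Z^+=\tau^{-1}(\Delta)$, we have $G=KZ^+K$ and $\mu(kzk')=\tau(z)$ for $k,k'\in K$ and $z\in Z^+$.
\end{enumerate}

\begin{lem}\label{cartan}
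For $R\ge0$ there is a compact set $\Omega_R\ni1$ such that $|\mu(g)-\mu(g')|\le R$ implies $g'\in\Omega_Rg\Omega_R$. One can take $\Omega_0=K$.
\end{lem}
\begin{proof}
Set $\Omega_R=K\{z\in Z:|\tau(z)|\le R\}K$. If $g=kzk'$ and $g'=\ell z'\ell'$ are Cartan decompositions, then $g'=(\ell z'z^{-1}k^{-1})\,g\,(k'^{-1}\ell')$.
\end{proof}

Choose a reduced root system $\Phi\subset V$ with Weyl group $W$, and view $V$ as a Cartan subalgebra of the compact semisimple Lie algebra $\cc$ with root system $\Phi$. Extend the scalar product invariantly to $\cc$, and write $\OO_\lambda\subset\cc$ for the adjoint orbit of $\lambda\in V$. Each orbit meets $\Delta$ in exactly one point, and the resulting map $\cc\to\Delta$ is 1-Lipschitz.

\begin{thm}[Kapovich, Leeb, Millson]\label{KLM}
For $\lambda_1,\dots,\lambda_n,\nu\in\Delta$, the following are equivalent:
\begin{itemize}
\item[(i)] there are $x_0,\dots,x_n\in X$ with $\sigma(x_{i-1},x_i)=\lambda_i$ for all $i$ and $\sigma(x_0,x_n)=\nu$;
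\item[(ii)] $\nu\in\OO_{\lambda_1}+\dots+\OO_{\lambda_n}$.
\end{itemize}
The set of such tuples is a convex cone in $\Delta^{n+1}$, which only depends on $(V,W)$.
\end{thm}

Indeed, by \cite[Section 1]{KLM2} the set defined by (i) is the same for all thick Euclidean buildings and all symmetric spaces of non-compact type with Weyl group $W$. For the symmetric space of the complexification of $\cc$, it is given by (ii) and is a convex cone, by \cite[Theorems 1.1--1.3]{KLM1}. In particular we need not distinguish the types $B_r$, $C_r$ and $BC_r$.

\section{Elementary results on sums of orbits}

For $\lambda\in V$ and $n\ge1$, set
$$S_n(\lambda)=V\cap(\OO_\lambda+\dots+\OO_\lambda)\qquad(n\text{ terms}).$$
This set is $W$-invariant and only depends on $W\lambda$. By Theorem \ref{KLM}, $S_n(\lambda)\cap\Delta$ is convex. We write $B(t)$ for the closed ball of radius $t$ centered at $0$ in $V$. The simple roots $\alpha_i$ and the fundamental weights $\omega_i$ are numbered as in \cite{Bk}.

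Let $\Psi$ be a closed subsystem of $\Phi$, with irreducible components $\Psi_1,\dots,\Psi_k$. Write $\lambda=\lambda_0+\lambda_1+\dots+\lambda_k$, with $\lambda_0$ orthogonal to $\Psi$ and $\lambda_i$ in the span of $\Psi_i$. Using only the orbit of $\lambda$ under the subgroup attached to $\Psi$, we get
\begin{equation}\label{sub}
S_n(\lambda)\supset n\lambda_0+S_n^{\Psi_1}(\lambda_1)+\dots+S_n^{\Psi_k}(\lambda_k),
\end{equation}
where a superscript indicates the root system in which the set is computed.

The next lemma is one direction of Tsanov's criterion \cite[Theorem 1.3]{Ts}; for the vertices which occur in its proof, see also \cite{BJK}.

\begin{lem}\label{tsanov}
Let $\lambda\in\Delta$. Suppose that for every connected subdiagram $I$ of the Dynkin diagram, we have $0\in S_n^I(\lambda^I)$, where $\lambda^I$ is the orthogonal projection of $\lambda$ to the span of $I$. Then $S_n(\lambda)\supset n\conv(W\lambda)$.
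\end{lem}
\begin{proof}
The polytope $P=\Delta\cap(\lambda-\sum_i\R_+\alpha_i)$ contains $\Delta\cap\conv(W\lambda)$. By convexity, it is enough to show that $n\nu\in S_n(\lambda)$ for each vertex $\nu$ of $P$. Write $\lambda-\nu=\sum_{i\in I}c_i\alpha_i$ with all $c_i>0$; here $I$ need not be connected.

Suppose that $\langle\nu,\alpha_k\rangle>0$ for some $k\in I$. Choose $\eta\neq0$ in the span of $I$, orthogonal to $\alpha_i$ for all $i\in I\smallsetminus\{k\}$. For $j\notin I$, either $\alpha_j$ is orthogonal to the span of $I$, hence to $\eta$, or $\langle\nu,\alpha_j\rangle>\langle\lambda,\alpha_j\rangle\ge0$. So $\nu\pm\varepsilon\eta\in P$ for small $\varepsilon$, which is absurd. Hence $\nu$ is orthogonal to the span of $I$, that is, $\nu=\lambda-\lambda^I$. Now apply (\ref{sub}) to the subsystem generated by $I$.
\end{proof}

\begin{lem}\label{convex}
We have $S_n(\lambda)\supset n\conv(W\lambda)$ in each of the following cases:
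\begin{itemize}
\item[(a)] $\Phi$ has type $A_r$ and $n\ge r+1$;
\item[(b)] $\Phi$ has type $B_r$ or $C_r$ $(r\ge2)$, $D_r$ $(r\ge4)$ or $G_2$, and $n\ge r$;
\item[(c)] $\Phi$ has type $D_3$, $\lambda=(a,b,0)$ in the usual coordinates with $a\ge b\ge0$, and $n\ge3$.
\end{itemize}
\end{lem}
\begin{proof}
We first show that $0\in S_n(x)$ for all $x$ in type $A_m$, if $m<n$. View $x$ as a traceless diagonal matrix of size $m+1$. Its conjugate $Y$ by the unitary Fourier matrix has zero diagonal. With $\zeta=e^{2i\pi/n}$ and $U=\mathrm{diag}(1,\zeta,\dots,\zeta^m)$, we then have $\sum_{k=0}^{n-1}U^kYU^{-k}=0$.

By (\ref{sub}), in any root system, $0\in S_n(x)$ as soon as $x$ is in the span of a closed subsystem whose components have types $A_m$ with $m<n$. The systems $C_m$, $D_{2m}$ and $G_2$ have a closed subsystem of full rank of type $A_1\times\dots\times A_1$, and $D_{2m+1}$ has one of type $A_1^{2m-2}\times A_3$. In (a) and (b), where we use $C_r$ in place of $B_r$, every connected subdiagram has one of these types, or type $A_m$ with $m<n$. So Lemma \ref{tsanov} applies. In (c), the proper connected subdiagrams have type $A_1$ or $A_2$, and $\lambda$ is in the span of the subsystem $\{\pm e_1\pm e_2\}$ of type $A_1\times A_1$. So it applies again.
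\end{proof}

\begin{lem}\label{inradius}
If $\Phi$ is irreducible of rank $r$, then $\conv(W\lambda)\supset B(|\lambda|/r)$.
\end{lem}
\begin{proof}
Let $u$ be a unit vector and $y(w)=\langle w\lambda,u\rangle$. By irreducibility, the averages of $y$ and $y^2$ over $W$ are $0$ and $|\lambda|^2/r$. Let $M=\max y$. Averaging the inequality $(M-y)(|\lambda|+y)\ge0$ gives $M\ge|\lambda|/r$.
\end{proof}

\begin{lem}\label{fundamental}
If $S_n(\omega_i)\supset B(|\omega_i|)$ for all $i$, then $S_n(\lambda)\supset B(|\lambda|)$ for all $\lambda$.
\end{lem}
\begin{proof}
Let $\lambda=\sum a_i\omega_i\neq0$ be dominant, and $t=\sum a_i|\omega_i|\ge|\lambda|$. If $\nu\in\Delta$ and $|\nu|\le|\lambda|$, then $\nu_i=(|\omega_i|/t)\nu$ belongs to $S_n(\omega_i)$, and $(\lambda,\nu)=\sum a_i(\omega_i,\nu_i)$. We conclude by the convexity in Theorem \ref{KLM}.
\end{proof}

\begin{lem}\label{simplex}
Let $u\in V\smallsetminus\{0\}$ and $\kappa_1,\dots,\kappa_r>0$ satisfy $|u|\,|\omega_j|\le\kappa_j\langle u,\omega_j\rangle$ for all $j$. Let $\lambda\neq0$, and let $v_j$ be the positive multiple of $\omega_j$ of norm $\kappa_j|\lambda|$. If $S_n(\lambda)$ contains $0,v_1,\dots,v_r$, then it contains $B(|\lambda|)$.
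\end{lem}
\begin{proof}
Let $\nu=\sum c_jv_j$ be dominant, with $|\nu|\le|\lambda|$. As $\langle u,v_j\rangle\ge|u||\lambda|$, we have $|u||\lambda|\sum c_j\le\langle u,\nu\rangle\le|u||\lambda|$. So $\nu$ is a convex combination of $0$ and the $v_j$.
\end{proof}

\section{Lengths on simple groups}

We shall deduce Theorem \ref{main} from the following statement, in which $N$ is the integer attached to the type of $\Phi$ in Definition \ref{defN}.

\begin{prop}\label{ball}
If $\Phi$ is irreducible and $n\ge N$, then $S_n(\lambda)\supset B(|\lambda|)$ for all $\lambda\in V$.
\end{prop}

\subsection{Reduction to sums of orbits}\label{reduction}

Assume Proposition \ref{ball}, and let $|h|\le|g|$. Then $\mu(h)\in S_N(\mu(g))$. By Theorem \ref{KLM} there are $x_0,\dots,x_N\in X$ with $\sigma(x_{i-1},x_i)=\mu(g)$ and $\sigma(x_0,x_N)=\mu(h)$. Choose $\gamma_i\in G$ with $d(\gamma_io,x_i)\le D$. Then
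$$|\mu(\gamma_{i-1}^{-1}\gamma_i)-\mu(g)|\le2D,\qquad|\mu(\gamma_0^{-1}\gamma_N)-\mu(h)|\le2D.$$
By Lemma \ref{cartan}, we get $\gamma_0^{-1}\gamma_N\in(\Omega_{2D}\,g\,\Omega_{2D})^N$ and $h\in\Omega_{2D}\,\gamma_0^{-1}\gamma_N\,\Omega_{2D}$. So $\Omega=\Omega_{2D}^2$ works, and it equals $K$ if $D=0$. Inequality (\ref{ineq}) follows by subadditivity. Theorem \ref{main} is thus reduced to Proposition \ref{ball}, which we now prove type by type.

\subsection{Classical types and $G_2$}

Here $n\ge N\ge r$, so Lemmas \ref{convex} and \ref{inradius} give $S_n(\lambda)\supset n\conv(W\lambda)\supset B(|\lambda|)$.

In the remaining types we may assume that $\lambda$ is a fundamental weight, by Lemma \ref{fundamental}.

\subsection{Case of $F_4$}

Write $V=\R^2\times\R^2$, with the usual coordinates. The system $B_4$ is closed in $F_4$; it gives the same sets $S_n$ as $C_4$, in which $C_2\times C_2$ is closed. For $x\in\R^2$, the convex hull of the orbit of $x$ under $W(C_2)$ contains a square centered at $0$ with vertex $x$, hence the disc of radius $|x|/\sqrt2$. So, by (\ref{sub}) and Lemma \ref{convex}(b), for $n\ge2$ we have
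$$S_n(x,x')\supset\{(y,y'):\ |y|^2\le2|x|^2,\ |y'|^2\le2|x'|^2\}.$$
The fundamental weights are $(1,1,0,0)$, $(2,1,1,0)$, $\frac12(3,1,1,1)$ and $(1,0,0,0)$. They are respectively $W$-conjugate to
$$(1,0\,|\,1,0),\qquad(2,0\,|\,1,1),\qquad(1,1\,|\,1,0),\qquad(\tfrac12,\tfrac12\,|\,\tfrac12,\tfrac12);$$
for the third, reflect in $\frac12(1,1,-1,-1)$. Each of these vectors $\lambda=(x,x')$ satisfies $2|x|^2\ge|\lambda|^2$ and $2|x'|^2\ge|\lambda|^2/2$. After a permutation of coordinates, any $\nu\in B(|\lambda|)$ has the form $(y,y')$ with $|y|^2\le|\lambda|^2$ and $|y'|^2\le|\lambda|^2/2$. Hence $\nu\in S_n(\lambda)$.

\subsection{Case of $E_7$ and $E_8$}

We use the models of \cite{Bk}, with the coordinates in reverse order. The roots of $E_8$ are the $\pm e_i\pm e_j$ in $\R^8$, and the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. For $E_7$ we write vectors as $(x;t)\in\R^6\times\R$, with squared norm $|x|^2+2t^2$. The roots are the $(\pm e_i\pm e_j;0)$, $(0;\pm1)$, and the vectors $\frac12(\pm1,\dots,\pm1;\pm1)$ with an odd number of minus signs among the first six entries.

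Let $u=\omega_6$ in $E_8$, so that $|u|^2=12$. Let $u=\omega_1+\omega_5+\omega_7=(2,1,1,0,0,0;3)$ in $E_7$, so that $|u|^2=24$. In the following tables, exponents denote repeated entries.
$$\begin{array}{c|l|l|c|c}
E_8&\omega_j&\text{a conjugate of }\omega_j&|\omega_j|^2&\langle u,\omega_j\rangle\\ \hline
1&(2,0^7)&(1,1,0\,|\,1,1,0\,|\,0,0)&4&6\\
2&\frac12(5,1^7)&(2,1,0\,|\,1,1,0\,|\,1,0)&8&9\\
3&\frac12(7,1^6,-1)&(3,1,0\,|\,1,1,0\,|\,1,1)&14&12\\
4&(5,1^5,0^2)&(4,2,0\,|\,2,2,0\,|\,1,1)&30&18\\
5&(4,1^4,0^3)&(3,2,0\,|\,2,1,0\,|\,1,1)&20&15\\
6&(3,1^3,0^4)&(3,1,0\,|\,1,1,0\,|\,0,0)&12&12\\
7&(2,1^2,0^5)&(2,0,0\,|\,1,1,0\,|\,0,0)&6&8\\
8&(1^2,0^6)&(1,0,0\,|\,1,0,0\,|\,0,0)&2&4
\end{array}$$
$$\begin{array}{c|l|l|c|c}
E_7&\omega_j&\text{a conjugate of }\omega_j&|\omega_j|^2&\langle u,\omega_j\rangle\\ \hline
1&(0^6;1)&(1,0,0\,|\,1,0,0\,;0)&2&6\\
2&\frac12(1^6;2)&(1,1,0\,|\,1,0,0\,;\frac12)&7/2&8\\
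3&\frac12(1^5,-1;3)&(1,1,0\,|\,1,1,0\,;1)&6&11\\
4&(1^4,0^2;2)&(2,1,0\,|\,2,1,0\,;1)&12&16\\
5&(1^3,0^3;\frac32)&(2,1,0\,|\,1,1,0\,;\frac12)&15/2&13\\
6&(1^2,0^4;1)&(1,1,0\,|\,1,1,0\,;0)&4&9\\
7&(1,0^5;\frac12)&(1,0,0\,|\,0,0,0\,;\frac12)&3/2&5
\end{array}$$
The conjugates are obtained as follows, up to permutations and sign changes of coordinates, which are available because some coordinate vanishes. In rows 2 to 5 for $E_8$, reflect in $\frac12(1,1,1,-1,-1,-1,-1,1)$. In rows 2 to 6 for $E_7$, reflect in $\frac12(1,1,-1,-1,-1,1;1)$. In the first rows, use that $W$ is transitive on the vectors of squared norm 4 of the $E_8$ lattice, and on the roots of $E_7$.

The last two columns show that $|u|^2|\omega_j|^2\le\frac32\langle u,\omega_j\rangle^2$ for all $j$. So we can use Lemma \ref{simplex} with $\kappa_j^2=3/2$. Let $\lambda$ be one of the listed conjugates and $m=|\lambda|^2$. We have to show that $S_n(\lambda)$ contains every multiple $\nu$ of a fundamental weight with $|\nu|^2\le3m/2$.

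The first six coordinates of $\lambda$ have the form $(a,b,0\,|\,a',b',0)$ with $a\ge b\ge0$ and $a'\ge b'\ge0$. The convex hull of the orbit of $(a,b,0)$ under $W(D_3)$ is $\{y:\|y\|_\infty\le a,\ \|y\|_1\le a+b\}$. We apply (\ref{sub}) and Lemma \ref{convex} to the closed subsystem $D_3\times D_3\times A_1^2$ of $E_8$, or $D_3\times D_3\times A_1$ of $E_7$, given by the blocks of coordinates. For $n\ge3$, it follows that $S_n(\lambda)$ contains all vectors $(y\,|\,y'\,|\,0)$ such that
\begin{equation}\label{box}
\|y\|_\infty\le3a,\quad\|y\|_1\le3(a+b),\quad\|y'\|_\infty\le3a',\quad\|y'\|_1\le3(a'+b').
\end{equation}

Suppose first that $\lambda$ is not in the last row for $E_7$. Then the tables give
$$m\le6a^2,\qquad m\le2(a+b)^2,\qquad m\le4(a'+b')^2\le16a'^2.$$
The vector $\nu$ has a conjugate supported on the first six coordinates. In $E_8$ this is because each listed conjugate has two zero coordinates; in $E_7$, because $\nu$ is orthogonal to a root. Write this conjugate as $(y\,|\,y'\,|\,0)$, with coordinates non-increasing in absolute value. Then
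\begin{align*}
\|y\|_\infty^2&\le|\nu|^2\le\tfrac32m\le9a^2,&
\|y\|_1^2&\le3|\nu|^2\le\tfrac92m\le9(a+b)^2,\\
\|y'\|_\infty^2&\le\tfrac14|\nu|^2\le\tfrac38m\le9a'^2,&
\|y'\|_1^2&\le\tfrac32|\nu|^2\le\tfrac94m\le9(a'+b')^2.
\end{align*}
So (\ref{box}) holds and $\nu\in S_n(\lambda)$.

There remains $\lambda=(1,0,0\,|\,0,0,0\,;\frac12)$ in $E_7$. The same subsystem shows that $S_n(\lambda)$ contains all vectors $(y\,|\,0\,;t)$ with $\|y\|_1\le3$ and $|t|\le3/2$. These include all vectors of this shape with squared norm at most $3m/2=9/4$. So it is enough to see that each $\omega_j$ has a conjugate of this shape, that is, orthogonal to $\alpha_2,\alpha_3,\alpha_4$. This is clear if $j\notin\{2,3,4\}$. Otherwise $\omega_j$ is orthogonal to $\alpha_5,\alpha_6,\alpha_7$. In the sequence of subdiagrams
$$\{5,6,7\},\quad\{4,5,6\},\quad\{3,4,5\},\quad\{1,3,4\},\quad\{2,3,4\},$$
any two consecutive terms lie in a common subdiagram of type $A_4$, so they generate $W$-conjugate subsystems. This gives the required conjugate.

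\subsection{Case of $E_6$}

Write $V=V_1\oplus V_2\oplus V_3$, where each $V_k$ is the plane of vectors of $\R^3$ with sum zero, containing a copy of $A_2$. Set $p=\frac13(2,-1,-1)$ and $q=(1,0,-1)$, so that $|p|^2=2/3$ and $|q|^2=2$. The roots of $E_6$ are those of the closed subsystem $A_2^3$, together with the $\pm(p',p'',p''')$, where $p',p'',p'''$ are permutations of $p$. The weights are the triples of weights of $A_2$ whose classes in $\Z/3\Z$ add up to zero. The automorphism group of $\Phi$ is $\pm W$. The cyclic permutation of the $V_k$ is an automorphism of order 3, so it belongs to $W$.

The squared norms of $\omega_1,\dots,\omega_6$ are $\frac43,2,\frac{10}3,6,\frac{10}3,\frac43$, and any other non-zero dominant weight has squared norm $4$, $\frac{16}3$, or more than $6$. Moreover $-W$ exchanges $\omega_1$ with $\omega_6$, and $\omega_3$ with $\omega_5$. So the $\pm W$-orbit of a fundamental weight is recognized by its norm.

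For $u=\omega_1+\omega_4+\omega_6$, we have $|u|^2=18$ and the products $\langle u,\omega_j\rangle$ are $4,5,7,10,7,4$. So the numbers $|u|^2|\omega_j|^2/\langle u,\omega_j\rangle^2$ are $\frac32,\frac{36}{25},\frac{60}{49},\frac{27}{25},\frac{60}{49},\frac32$, and Lemma \ref{simplex} can be used with the $\kappa_j$ below. The table gives one or two representatives $v$ of the $\pm W$-orbit of $\omega_j$. Each is followed by the triple $(\kappa_j^2|v^{(k)}|^2/|v|^2)_{k=1,2,3}$, where $v^{(k)}$ is the component in $V_k$.
$$\begin{array}{c|c|ll|ll}
j&\kappa_j^2&\multicolumn{2}{c|}{\text{first representative}}&\multicolumn{2}{c}{\text{second representative}}\\ \hline
1,6&3/2&(p,-p,0)&(\frac34,\frac34,0)&&\\[2pt]
2&3/2&(p,p,p)&(\frac12,\frac12,\frac12)&(q,0,0)&(\frac32,0,0)\\[2pt]
3,5&5/4&(q,p,-p)&(\frac34,\frac14,\frac14)&(2p,p,0)&(1,\frac14,0)\\[2pt]
4&9/8&(q,q,q)&(\frac38,\frac38,\frac38)&(3p,0,0)&(\frac98,0,0)
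\end{array}$$
As $S_n(-\lambda)=-S_n(\lambda)$, we may assume that $\lambda$ is one of the four first representatives. For $x\in V_k$, let $T(x)$ be three times the convex hull of the permutations of $x$. By (\ref{sub}) and Lemma \ref{convex}(a), for $n\ge3$ we have
$$S_n(\lambda)\supset T(\lambda^{(1)})\times T(\lambda^{(2)})\times T(\lambda^{(3)})\ni0.$$
By Lemma \ref{inradius}, $T(x)$ contains the disc of radius $\frac32|x|$. Call $(\frac94|\lambda^{(k)}|^2/|\lambda|^2)_{k=1,2,3}$ the \textit{capacity} of $\lambda$. If the triple attached to a representative $v$ of $\omega_j$ is termwise at most the capacity, then both multiples of $v$ of norm $\kappa_j|\lambda|$ lie in $S_n(\lambda)$. One of them is $W$-conjugate to the vector $v_j$ of Lemma \ref{simplex}, so $v_j\in S_n(\lambda)$.

\begin{itemize}
\item If $\lambda=(p,p,p)$ or $(q,q,q)$, the capacity is $(\frac34,\frac34,\frac34)$. The first representatives work for all $j$.

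\item If $\lambda=(p,-p,0)$, the capacity is $(\frac98,\frac98,0)$. The first representative works for $j=1,6$, and the second for $j=3,4,5$. The vector $v_2$ is conjugate to $(q,0,0)$, and $q=2p+\frac13(-1,2,-1)$ belongs to $T(p)$.

\item If $\lambda=(q,p,-p)$, the capacity is $(\frac{27}{20},\frac9{20},\frac9{20})$. The first representatives work for $j=3,4,5$. The vector $v_2$ is conjugate to $\sqrt{5/2}\,(q,0,0)$, and $T(q)$ contains the segment $[0,3q]$. Finally, $(0,p,-p)$ is a cyclic permutation of $-(-p,p,0)$, so $v_1$ and $v_6$ are conjugate, in some order, to $t(0,p,-p)$ and $t(-p,p,0)$, with $t^2=15/4$. Since $t\le3$, we have $tp\in T(p)$ and $-tp\in T(-p)$. Since $|tp|^2=\frac52\le\frac94|q|^2$, we have $-tp\in T(q)$. So both vectors lie in $S_n(\lambda)$.
\end{itemize}
In each case Lemma \ref{simplex} gives $S_n(\lambda)\supset B(|\lambda|)$. This completes the proofs of Proposition \ref{ball} and Theorem \ref{main}.

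\subsection{Optimality}

\begin{lem}\label{obstruction}
Let $\Phi$ be irreducible. There exist $\lambda\in\Delta\smallsetminus\{0\}$, $\varepsilon>0$ and a finite union $H$ of linear hyperplanes of $V$ with the following property. If $\xi\in V$ is a sum of fewer than $N$ elements of $\OO_\lambda\cup(-\OO_\lambda)$, then $\xi\in H$ or $|\xi|\ge\varepsilon$.
\end{lem}
\begin{proof}
In type $A_r$, take $\lambda=\omega_1$. Then $\OO_\lambda$ identifies with the set of matrices $P-\frac1{r+1}\mathrm{Id}$, where $P$ is a Hermitian projection of rank one and size $r+1$. At most $r$ such projections have a common non-zero kernel vector. So some coordinate of $\xi$ lies in $\frac1{r+1}\Z$; it is zero or at least $\frac1{r+1}$ in absolute value.

In types $B_r$ and $D_r$, take $\lambda=e_1$. The elements of $\pm\OO_\lambda$ are real skew-symmetric matrices of rank 2. So $\xi$ has rank less than $2r$, and one of its $r$ coordinates vanishes.

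In types $G_2$ and $F_4$ there is at most one summand, and any $\lambda\neq0$ works.

In types $E_6,E_7,E_8$, take $\lambda=\omega_1,\omega_7,\omega_8$ respectively. The orbit $\OO_\lambda$ has dimension $32,54,114$, while $\cc$ has dimension $78,133,248$. So two elements of $\pm\OO_\lambda$ have a common centralizer of dimension at least $14,25,20$. This exceeds the rank, so $\xi$ is orthogonal to a root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $\lambda,\varepsilon,H$ as in the lemma. Choose a unit vector $\nu\in\Delta\smallsetminus H$, and let $\delta>0$ be its distance to $H$. Let $\Sigma$ be a compact symmetric neighborhood of $1$ which generates $G$.

We construct $g_k$ and $h_k$, for $k\ge1$, by induction. Let $M_k$ be the maximum of $|\cdot|$ on $\Sigma\cup\{g_1,\dots,g_{k-1}\}$, and set $R_k=N^{k+1}M_k+ND$. Choose $s_k$ with $\delta s_k>R_k$, and $h_k$ with $|\mu(h_k)-s_k\nu|\le D$. Then choose $t_k$ and $g_k$ with $|\mu(g_k)-t_k\lambda|\le D$, where $t_k$ is so large that
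$$\varepsilon t_k>s_k+R_k,\qquad|g_k|\ge k,\qquad f(|g_k|)\ge|h_k|.$$
Give weight 1 to the elements of $\Sigma$, and weight $N^k$ to $g_k^{\pm1}$. Let $L(g)$ be the least total weight of a word in these letters which represents $g$. This function is symmetric and subadditive. It is at most the word length with respect to $\Sigma$, so it is bounded on compact subsets. It is proper, since only finitely many $g_k$ have weight below a given bound. Hence $L(g_k)\to\infty$, and $L(g_k)\le N^k$ by definition. It remains to show that $L(h_k)\ge N^{k+1}$.

Suppose that $h_k=a_1\cdots a_n$ is a word of weight less than $N^{k+1}$. It contains no letter $g_l^{\pm1}$ with $l>k$, and fewer than $N$ letters $g_k^{\pm1}$. There are fewer than $N^{k+1}$ other letters, and they satisfy $|a_i|\le M_k$. Theorem \ref{KLM}, applied to the points $a_1\cdots a_io$, gives
$$\mu(h_k)=Y_1+\dots+Y_n,\qquad Y_i\in\OO_{\mu(a_i)}.$$
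If $a_i$ is one of the letters $g_k^{\pm1}$, replace $Y_i$ by an element of $\pm t_k\OO_\lambda$ at distance at most $D$ from it. Discard the other terms. The new sum is within distance $R_k$ of $s_k\nu$, and so is its conjugate in $\Delta$, which we denote by $t_k\xi$. Now $\xi$ is a sum of fewer than $N$ elements of $\OO_\lambda\cup(-\OO_\lambda)$. But $\xi\notin H$ because $\delta s_k>R_k$, and $|\xi|<\varepsilon$ because $s_k+R_k<\varepsilon t_k$. This contradicts Lemma \ref{obstruction}.
\end{proof}

\section{Auxiliary results}

\begin{proof}[Proof of Corollary \ref{concave}]
(i) Set $\psi(t)=\sup\{L(h):|h|\le t\}$. This function is finite and non-decreasing, and (\ref{ineq}) gives $L(g)\le\psi(|g|)\le NL(g)+2N\sup_\Omega L$.

Let $s\ge D$, $t\ge0$ and $|h|\le s+t$. Choose $x$ on the segment $[o,ho]$ with $d(o,x)\le s-D$ and $d(x,ho)\le t+D$, and choose $\gamma\in G$ with $d(\gamma o,x)\le D$. Then $|\gamma|\le s$ and $|\gamma^{-1}h|\le t+2D$. Therefore
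$$\psi(s+t)\le\psi(s)+\psi(t+2D)\qquad(s\ge D,\ t\ge0).$$
If $t\ge D$, the same inequality gives $\psi(t+2D)\le\psi(t)+\psi(4D)$; if $t<D$, this is obvious. It follows that $\psi(s+t)\le\psi(s)+\psi(t)+\psi(4D)$ when $\max(s,t)\ge D$, and this is trivially true otherwise. So $\phi=\psi+\psi(4D)$ is subadditive, and it satisfies the required inequalities.

(ii) A concave function $\phi:\R_+\to\R_+$ is non-decreasing and subadditive, so $\phi(|\cdot|)$ is a length. Conversely, given $L$, take $\phi$ as in (i) and apply the classical concave regularization
$$\hat\phi(s)=\inf_{t>0}\,(1+s/t)\,\phi(t).$$
This is an infimum of affine functions, so it is concave. As $\phi$ is non-decreasing and subadditive, $\phi\le\hat\phi$. Also $\hat\phi(s)\le2\phi(s)$ for $s>0$, and $\hat\phi(0)\le\phi(1)$. So $L$ is equivalent to $\hat\phi(|\cdot|)$.

Finally, every interval $[t,t+2D]\subset\R_+$ contains a value of $|\cdot|$, and a concave $\phi:\R_+\to\R_+$ satisfies $\phi(t+2D)\le\phi(t)+\phi(2D)$. So, for such functions, $\phi(|\cdot|)\preceq\phi'(|\cdot|)$ if and only if $\phi\preceq\phi'$.
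\end{proof}

\begin{proof}[Proof of Proposition \ref{semisimple}]
The Lie algebra $\cc$ and its orbits decompose as products over the factors, and Proposition \ref{ball} holds for all $n\ge N(G_i)$ in the $i$-th factor. So, if $|h|_i\le|g|_i$ for all $i$, then $\mu(h)\in S_N(\mu(g))$. The argument of Paragraph \ref{reduction} gives the first assertion.

Let $L$ be a semigroup length. By Corollary \ref{concave}, its restriction to $G_i$ is equivalent to $\phi_i(|\cdot|_i)$ for some concave $\phi_i$. The group $G_i$ acts cocompactly on $X_i$ and trivially on the other factors; enlarge $D$ so that every point of $X_i$ is within distance $D$ of $G_io_i$.

Given $g\in G$, choose $g_i\in G_i$ with $d(g_io_i,go_i)\le D$. Then $(g_1\cdots g_m)^{-1}g$ stays in a fixed compact set, and $|g_i|_i\le|g|_i+D$. Hence $L\preceq\sum_i\phi_i(|\cdot|_i)$.

Conversely, choose $h\in G_i$ with $|g|_i-2D\le|h|_i\le|g|_i$. As $|h|_j=0$ for $j\neq i$, the first assertion gives $L(h)\le NL(g)+2N\sup_\Omega L$. Since $\phi_i(|g|_i)\le\phi_i(|h|_i)+\phi_i(2D)$, we get $\phi_i(|\cdot|_i)\preceq L$ for each $i$.
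\end{proof}

\end{document}
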